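\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\bu}{\mathbf u}
\newcommand{\bU}{\mathbf U}
\newcommand{\bP}{\mathbf P}
\newcommand{\bS}{\mathbf S}
\newcommand{\bV}{\mathbf V}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

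\begin{document}

\title{High frequency limit and law of large numbers for a thermostatted harmonic chain with arbitrary initial correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the high frequency limit of a harmonic chain with a point Langevin thermostat, with or without a weak conservative noise in the bulk. The dispersion relation may be multimodal and the initial correlations are arbitrary. The limit contains an explicit interference term, which vanishes for almost all positions of the thermostat when the initial spectrum has no atoms. We also prove a law of large numbers for the Wigner distribution, conditionally on the initial data, and show that the unconditional version can fail.
\end{abstract}

\section{Introduction}

In the kinetic description of a crystal, energy is carried by phonons that move with the group velocity and occasionally collide. A heat bath attached to one atom should appear in this description as an interface condition. It is natural to ask for which microscopic states such a condition holds, and whether it describes a single realization of the dynamics or only an average.

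Komorowski, Olla, Ryzhik and Spohn \cite{KORS} derived the interface condition for a harmonic chain with a Langevin thermostat at the origin. An incoming phonon is transmitted, reflected or absorbed with explicit probabilities, and phonons are created at a rate proportional to the temperature. Komorowski and Olla \cite{KO1} extended this to chains with the weak conservative noise of \cite{BOS}. Both results require a unimodal dispersion relation and a uniform decay of the initial Fourier--Wigner functions, and both concern the Wigner distribution averaged over the randomness and over time. In \cite{KORS} the multimodal limit is described without proof, and a law of large numbers is stated as an expectation.

We remove these restrictions, for both models at once. We assume only that the macroscopic energy is bounded and that initially none of it sits on the thermostat or at a singular point of the dispersion relation. In this generality the interface condition of \cite{KORS} is false, because waves that reach the thermostat together and with the same frequency can interfere. Theorem \ref{t1} gives the correct limit, at fixed times. Theorem \ref{t2} shows that the noises produce no macroscopic fluctuations. Proposition \ref{p4} shows that the initial data can produce them, even when the data satisfy the hypotheses of \cite{KORS} and their Wigner distribution is asymptotically deterministic. Finally, Theorem \ref{t3} shows that interference is exceptional. If the initial spectrum has no atoms, then for all but a vanishing fraction of the microscopic positions of the thermostat the kinetic interface condition holds, with no hypothesis on the correlations.

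The proof works with the wave function and does not use the Laplace transform of the Wigner distribution. The friction gives an estimate showing that a wave which misses the origin moves freely. A wave which hits the origin is close to an explicit solution of the damped equation. These two facts replace the analysis of the scattering terms in \cite{KORS}.

Several ingredients come from earlier work. The explicit solution is the usual construction of scattering theory \cite{RS}, and the calculus of Wigner measures is that of \cite{GMMP}. Treating the bulk noise by a Duhamel formula around the damped dynamics is the strategy of \cite{KO1}. The identity \eqref{sum} appears, for unimodal chains, in \cite{KO2}, which studies Poisson thermostats; these are not considered here. That interference can prevent Wigner measures from obeying a closed equation is known in other settings, see \cite{Miller,CFMS}. In particular, mutual singularity of the incoming measures is the condition used by Miller to exclude it at a sharp interface. The even data in Proposition \ref{p4} are a lattice analogue of coherent absorption in optics \cite{CGCS}. A law of large numbers for a different problem, the diffusive limit of a periodic chain with velocity flips, was recently proved in \cite{KOS}.

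\section{The dynamics and the main results}

\subsection*{The infinite chain of harmonic oscillators}

Let $\bbT=\bbR/\bbZ$ and $\hat f(k)=\sum_yf_ye^{-2\pi iky}$. We write $\chi(D)$ for the Fourier multiplier with symbol $\chi$, $\theta_z$ for the translation by $z\in\bbZ$, and $*$ for complex conjugates and adjoints. The scalar product $\langle\cdot,\cdot\rangle$ of $\ell^2(\bbZ)$ is linear in its first argument, and $(\cdot,\cdot):=\Re\langle\cdot,\cdot\rangle$.

Let $B$ be a real antisymmetric matrix on $\bbZ$ with finitely many nonzero entries, and $B_z:=\theta_zB\theta_z^*$. Define
\[
R(k,\ell):=\frac14\sum_\pm\Big|\sum_{y,y'}B_{yy'}e^{2\pi i(\pm ky'-\ell y)}\Big|^2,\qquad r(k):=\int_\bbT R(k,\ell)\,d\ell .
\]
Then $\sum_zB_z^*B_z=2r(D)$. For $\ga>0$, $T\ge0$ and independent Wiener processes $w,w_z$, the chain evolves by $\dot{\mathfrak q}=\mathfrak p$ and
\[
d\mathfrak p=-\big(\alpha\star\mathfrak q+\eps r(D)\mathfrak p\big)dt+\sqrt\eps\sum_zB_z\mathfrak p\,dw_z+\big(-\ga\mathfrak p_0\,dt+\sqrt{2\ga T}\,dw\big)\delta_0 .
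\]
The model of \cite{KORS} is $B=0$. That of \cite{KO1} is obtained when $B$ generates the rotations of $(\mathfrak p_{-1},\mathfrak p_0,\mathfrak p_1)$ about the axis $(1,1,1)$.

Put $\om:=\sqrt{\hat\alpha}$, $\psi:=\om(D)\mathfrak q+i\mathfrak p$, $u:=\sqrt{\eps/2}\,\psi$ and $\fe:=i\delta_0$. We take as the definition of the dynamics the resulting equation in $\ell^2$, whose coefficients are bounded and real-linear:
\begin{equation}\label{sde}
\begin{gathered}
du=A_\eps u\,dt+\sqrt\eps\sum_z\mathcal B_zu\,dw_z+\sqrt{\eps\ga T}\,\fe\,dw,\\
A_\eps u:=-i\om(D)u-i\eps r(D)\Im u-\ga(u,\fe)\fe,\qquad \mathcal B_zu:=iB_z\Im u .
\end{gathered}
\end{equation}

\subsubsection*{Assumptions on the dispersion relation}

We assume that $\om\ge0$ is even and continuous, and that there is a finite set $Z=\om^{-1}(\om(Z))$ outside which $\om$ is positive and $C^\infty$ and the velocity $v:=\om'/(2\pi)$ has finitely many zeros. We set $v:=0$ on $Z$.

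The set $\cC:=\om^{-1}(\om(\{v=0\}))$ is finite. We call the components $K_j$ of $\bbT\setminus\cC$ \emph{channels}. The function $\om$ maps $K_j$ diffeomorphically onto an interval $I_j$, with inverse $k_j(E)$. Two such intervals are either disjoint or equal, and in the latter case we write $j\sim l$. Put $v_j:=v\circ k_j$ and $r_j:=r\circ k_j$. When $B\ne0$, and in Theorem \ref{t3}, we also assume that
\begin{equation}\label{nd}
\om''\text{ and the functions }v_j-v_l\quad(j\sim l,\ j\ne l)\text{ have at most countably many zeros.}
\end{equation}

Every exponentially decaying even $\alpha$ with $\hat\alpha\ge0$ nonconstant is allowed, with $Z=\{\hat\alpha=0\}$. For such $\alpha$, \eqref{nd} holds as soon as the chain is connected, that is, $\gcd\{y:\alpha_y\ne0\}=1$. Indeed, by analyticity it could fail only if $\hat\alpha$ were quadratic on an interval, or if some $k_j-k_l$ were constant, which would give $\hat\alpha$ a period smaller than $1$.

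As in \cite{KORS}, let
\[
J(t):=\int_\bbT\cos(\om(k)t)\,dk,\qquad \tilde g(\lambda):=\frac1{1+\ga\tilde J(\lambda)},\qquad \nu(k):=\tilde g(0^+-i\om(k)),
\]
where $\tilde J$ is the Laplace transform of $J$. Since $\Re\tilde J>0$ for $\Re\lambda>0$, we have $|\tilde g|\le1$. We set $\nu:=0$ on $\cC$, and also regard $\nu$ as a function of $E=\om(k)$. The scattering matrix and the absorption probability are
\begin{equation}\label{S}
S_{mj}(E):=\delta_{mj}-\frac{\ga\nu(E)}{2\sqrt{|v_m(E)v_j(E)|}}\quad(m\sim j),\qquad \fg(k):=\frac{\ga|\nu(k)|^2}{|v(k)|}\quad(k\notin\cC).
\end{equation}
We check in Section \ref{s:nu} that
\begin{equation}\label{prob}
\sum_{m\sim j}|S_{mj}(E)|^2+\fg(k_j(E))=1 .
\end{equation}

\subsubsection*{The Wigner distribution}

To keep track of energy far from the origin, we use the compact phase space $X:=(\bbR\cup\{\infty\})\times\bbT$ and the test functions $\cD:=C_c^\infty(\bbR\times\bbT)+C^\infty(\bbT)$. Let $\Op(G):=G(D)$ for $G\in C^\infty(\bbT)$, and
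\[
\widehat{\Op(G)h}(k):=\int_\bbR\hat G(\eta,k-\eps\eta/2)\,\hat h(k-\eps\eta)\,d\eta,\qquad G\in C_c^\infty(\bbR\times\bbT),
\]
where $\hat G(\eta,k)=\int e^{-2\pi i\eta x}G(x,k)dx$. The \emph{random} Wigner distribution is
\[
\cW_\eps(t,G):=\langle\Op(G)u(t/\eps),u(t/\eps)\rangle .
\]
Its expectation is the distribution studied in \cite{KORS,KO1}.

Let $\Phi_t(x,k):=(x+v(k)t,k)$ and
\[
\cN:=\{x=0\}\cup\{k\in Z\}\subset X .
\]
The \emph{arrival time} is $\tau(x,k):=-x/v(k)$ if $x\in\bbR$ and $v(k)\neq0$. We set $\tau:=0$ on $\cN$ and $\tau:=\infty$ at the remaining points, so that $\cN=\{\tau=0\}$. For a function $b$ on $\bbR\times I_j$, let $b^{(j)}:=b(\tau,\om)$ on $\bbR\times K_j$ and $b^{(j)}:=0$ elsewhere. For $l\sim j$, define the partial isometry $V_{lj}$ that moves a wave from $K_j$ to $K_l$ by
\[
\widehat{V_{lj}h}(k_l(E)):=|v_l(E)/v_j(E)|^{1/2}\,\hat h(k_j(E)),\qquad \widehat{V_{lj}h}:=0\ \text{ off }K_l .
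\]

\subsubsection*{The initial conditions}

Throughout, $u(0)$ is independent of the noises and $\sup_\eps\bbE\|u(0)\|^2<\infty$. We say that the data are \emph{of type} $(W_0,M)$ if, as $\eps\to0$,
\begin{equation}\label{type}
\bbE\,\cW_\eps(0,G)\to\int G\,dW_0,\qquad \bbE\langle\Op(b^{(l)})V_{lj}u(0),u(0)\rangle\to\int b\,dM_{jl}
\end{equation}
for all $G\in\cD$, $j\sim l$ and $b\in C_c^\infty(\bbR\times I_j)$. This always holds along a subsequence. We shall see that $W_0$ is a finite positive measure on $X$, that $M_{jj}$ is the image of $W_0|_{\bbR\times K_j}$ under $(\tau,\om)$, and that the $M_{jl}$ are complex measures with
\begin{equation}\label{cs}
M_{lj}=M_{jl}^*,\qquad |M_{jl}(A)|^2\le M_{jj}(A)M_{ll}(A).
\end{equation}
We call the data \emph{incoherent} if $M_{jl}=0$ for $j\ne l$.

\subsection*{The main results}

For bounded Borel $G$, let $\mathcal RG(x,k):=\int R(k,\ell)G(x,\ell)d\ell$. If $k=k_j(E)$ and $\tau=\tau(x,k)\in(0,t)$, put
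\[
Q_tG(x,k):=\sum_{m\sim j}|S_{mj}|^2e^{-r_j\tau-r_m(t-\tau)}\,G\big(v_m(t-\tau),k_m\big),
\]
with all coefficients evaluated at $E$. At all other points put $Q_tG:=e^{-rt}\,G\circ\Phi_t$. The \emph{interference source} is the finite signed measure $\mathcal I$ on $(0,\infty)\times\bbT$ given by
\begin{equation}\label{I}
\int\phi\,d\mathcal I:=\sum_m\ \sum_{j,l\sim m,\ j\ne l}\ \int_{\tau>0}\phi(\tau,k_m)\,S_{mj}S_{ml}^*\,e^{-(r_j+r_l)\tau/2}\,M_{jl}(d\tau,dE).
\end{equation}
The limit equation is
\begin{equation}\label{mild}
\begin{split}
\int G\,dW(t)={}&\int Q_tG\,dW_0+\int_0^tds\int\mathcal RQ_{t-s}G\,dW(s)\\
&+\int_{(0,t)\times\bbT}e^{-r(k)(t-s)}G\big(v(k)(t-s),k\big)\Big[\ga T|\nu(k)|^2ds\,dk+\mathcal I(ds,dk)\Big].
\end{split}
\end{equation}
Both $Q_t$ and $\mathcal R$ are bounded in the supremum norm. By iteration, \eqref{mild} has exactly one solution among measurable families of signed measures with locally bounded total variation. For $B=0$ it is an explicit formula.

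\begin{thm}\label{t1}
Suppose that the data are of type $(W_0,M)$ and $W_0(\cN)=0$. Let $W$ solve \eqref{mild}, and let $\Theta:=\{t>0:W_0(\tau=t)>0\}$, which is at most countable. Then, for $G\in\cD$ and $t_\eps\to t\in[0,\infty)\setminus\Theta$,
\[
\lim_{\eps\to0}\bbE\,\cW_\eps(t_\eps,G)=\int G\,dW(t).
\]
In particular, if $\Theta$ is empty, the convergence is locally uniform in time.
\end{thm}

When $\mathcal I=0$, \eqref{mild} is the integral form of the kinetic equation
\begin{equation}\label{kin}
\partial_tW+v(k)\partial_xW=\int_\bbT R(k,\ell)\big[W(t,x,\ell)-W(t,x,k)\big]d\ell,\qquad x\ne0,
\end{equation}
with the interface condition
\begin{equation}\label{bc}
W^{\rm out}(t,k_m)=\sum_{j\sim m}|S_{mj}|^2\,W^{\rm in}(t,k_j)+\fg(k_m)T .
\end{equation}
Here $W^{\rm out}$ and $W^{\rm in}$ are the traces at $x=0$ on the sides $xv(k)>0$ and $xv(k)<0$. In the unimodal case $|S_{11}|^2$ and $|S_{12}|^2$ are the coefficients $p_+$ and $p_-$ of \cite{KORS}. The hypotheses of \cite{KORS,KO1} imply incoherence, $W_0(\cN)=0$ and $\Theta=\emptyset$, so their main theorems are special cases of Theorem \ref{t1}. The condition $W_0(\cN)=0$ cannot be dropped, because without it $(W_0,M)$ need not determine the limit. Both claims are checked in Section \ref{s:int}.

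\begin{thm}\label{t2}
For any data, real $G\in\cD$ and $t_0>0$,
\begin{equation}\label{lln}
\lim_{\eps\to0}\ \sup_{t\le t_0}\ \bbE\Big|\cW_\eps(t,G)-\bbE\big[\cW_\eps(t,G)\,\big|\,u(0)\big]\Big|=0 .
\end{equation}
If $B=0$, this difference has second moment at most $2\eps T\|\Op(G)\|^2(\bbE\|u(0)\|^2+\ga Tt)$.

Suppose in addition that the limits \eqref{type} hold in probability with the expectations removed, and that $W_0(\cN)=0$. Then $\cW_\eps(t_\eps,G)\to\int G\,dW(t)$ in probability whenever $t_\eps\to t\notin\Theta$.
\end{thm}

The last statement covers, for instance, all deterministic data of type $(W_0,M)$ with $W_0(\cN)=0$. The next result needs no information on $M$. Translating the data is equivalent to moving the thermostat.

\begin{thm}\label{t3}
Assume \eqref{nd}. Suppose that $\bbE\,\cW_\eps(0,\cdot)\to W_0$, where $W_0$ charges neither $\{x=0\}$ nor any set $\{k=k_0\}$. Let $W$ solve \eqref{mild} with $\mathcal I=0$, and let $L_\eps\to\infty$ be integers with $\eps L_\eps\to0$.
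\begin{itemize}
\item[(i)] There are sets $Y_\eps\subset\{-L_\eps,\dots,L_\eps\}$ with $|Y_\eps|/(2L_\eps+1)\to1$ such that the data $\theta_{z_\eps}u(0)$ are incoherent for every choice of $z_\eps\in Y_\eps$. Thus Theorem \ref{t1} holds for them with the limit $W$.
\item[(ii)] Suppose also that $\cW_\eps(0,G)\to\int G\,dW_0$ in probability for all $G\in\cD$. Let $z_\eps$ be uniform on $\{-L_\eps,\dots,L_\eps\}$ and independent of everything else. Then, for the data $\theta_{z_\eps}u(0)$ and $t\notin\Theta$, we have $\cW_\eps(t,G)\to\int G\,dW(t)$ in probability.
\end{itemize}
\end{thm}

Without the translation both conclusions fail, already in the setting of \cite{KORS}.

\begin{prop}\label{p4}
Let $B=0$ and let $\om$ be as in \cite{KORS}. Let $\xi_y$ be independent standard complex Gaussians, and let $f\in C^\infty(\bbR)$ be positive on $(0,1)$ and zero elsewhere. Put
\[
\psi^\pm_y:=f(\eps y)\xi_y\pm f(-\eps y)\xi_{-y}.
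\]
For both signs, $\cW_\eps(0)$ converges in probability to the density $W_0(x)=\frac12(f(x)^2+f(-x)^2)$. At time $t>0$ it converges in probability to a density which, on $\{0<x/v(k)<t\}$, equals
\[
W^\pm(t,x,k)=\big(1-\fg(k)\mp\fg(k)\big)W_0(x-v(k)t)+\fg(k)T .
\]
If the sign is chosen by an independent fair coin, then the data satisfy the hypotheses of \cite{KORS}, but $\cW_\eps(t)$ has no deterministic limit for any $t>0$.
\end{prop}

Section \ref{s:wave} collects the basic estimates. Sections \ref{s:cre}--\ref{s:col} treat creation, scattering and collisions, and Section \ref{s:end} combines them to prove Theorem \ref{t1}. Theorem \ref{t2} is proved in Section \ref{s:lln}, and Theorem \ref{t3} and Proposition \ref{p4} in Section \ref{s:int}. The facts about $\nu$ used along the way are proved independently in Section \ref{s:nu}.

\section{The wave function and the Wigner distribution}\label{s:wave}

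\subsection*{Energy estimates}

The bulk noise conserves energy, so It\^o's formula gives
\[
d\|u\|^2=\big(\eps\ga T-2\ga(u,\fe)^2\big)dt+2\sqrt{\eps\ga T}\,(u,\fe)\,dw .
\]
Therefore $\bbE\|u(t/\eps)\|^2\le\bbE\|u(0)\|^2+\ga Tt$ and, by Doob's inequality,
\begin{equation}\label{en}
\bbE\sup_{s\le t_0/\eps}\|u(s)\|^2+\bbE\int_0^{t_0/\eps}(u(s),\fe)^2ds\le C(t_0).
\end{equation}
Let $U_t:=e^{-it\om(D)}$ and $P_t:=e^{tA_\eps}$, and let $P^0_t$ be $P_t$ with $r$ replaced by $0$. These are contractions, and $\|P_t-P_t^0\|\le\eps t\|r\|_\infty$. If $\dot z=A_\eps z+f\fe$ with $f$ real and $z(0)=0$, then $\frac d{dt}\|z\|^2\le-2\ga(z,\fe)^2+2f\,(z,\fe)\le f^2/(2\ga)$. Hence
\begin{equation}\label{pass}
\|z(t)\|^2\le\frac1{2\ga}\int_0^tf(s)^2ds .
\end{equation}

\begin{lemma}\label{l:comp}
Let $\hat h$ be supported in a fixed compact subset of $\bbT\setminus Z$, and let $h(s):=U_se^{-\eps sr(D)/2}h$. Then, for $t\le t_0/\eps$,
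\[
\|P_th-h(t)\|\le C\sqrt\eps\,\|h\|+C\Big(\int_0^t|h_0(s)|^2ds\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The symbol $\rho:=r/(4i\om)$ is bounded on the Fourier support of $h^*$. Let $z(s):=h(s)+\eps\rho(D)h(s)^*$. Since $i\Im h=(h-h^*)/2$, the terms of order $\eps$ cancel in
\[
\dot z-A_\eps z=\ga(z,\fe)\fe+O(\eps^2\|h\|).
\]
Moreover $|(z,\fe)|\le|h_0(s)|+C\eps\|h\|$. Now use Duhamel's formula, with \eqref{pass} for the first term.
\end{proof}

\subsection*{Symbolic calculus}

\begin{lemma}\label{l:calc}
The following operators tend to zero in norm:
\begin{itemize}
\item[(a)] $\Op(a)\Op(a')-\Op(aa')$, for $a,a'\in\cD$;
\item[(b)] $U_{t_\eps/\eps}^*\Op(a)U_{t_\eps/\eps}-\Op(a\circ\Phi_t)$, for $t_\eps\to t$ and $a\in\cD$ supported in $\{k\notin Z\}$;
\item[(c)] $\Op(b^{(l)})V_{lj}-V_{lj}\Op(b^{(j)})$, for $b\in C_c^\infty(\bbR\times I_j)$.
\end{itemize}
\end{lemma}

\begin{proof}
The operator $\hat h\mapsto\int c(\eta,k)\hat h(k-\eps\eta)d\eta$ has norm at most $\int\sup_k|c|\,d\eta$. We may therefore cut off all symbols to a bounded range of $\eta$, and it then suffices to check uniform convergence of the kernels $c$. In (a) the kernel converges to the convolution of $\hat a$ and $\hat a'$ in $\eta$. In (b) it is multiplied by $\exp\{it_\eps[\om(k)-\om(k-\eps\eta)]/\eps\}$, which tends to $e^{2\pi i\eta v(k)t}$. In (c) let $\kappa:=k_l\circ\om$ on $K_j$, so that $\kappa'=v_j/v_l$. The substitution $\kappa(k)-\eps\eta=\kappa(k-\eps\eta')$ shows that the kernel of $V_{jl}\Op(b^{(l)})V_{lj}$ tends to $|\kappa'|\,\widehat{b^{(l)}}(\kappa'\eta',\kappa(k))=\widehat{b^{(j)}}(\eta',k)$.
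\end{proof}

It is convenient to turn these limits into identities, which allows sharp cutoffs in phase space. Let $\eps$ run through a sequence tending to $0$, and fix a free ultrafilter on this sequence. Let $\mathfrak H$ be the space of families $\bu=(u_\eps)$ of random elements of $\ell^2$ with $\sup_\eps\bbE\|u_\eps\|^2<\infty$, with scalar product the ultrafilter limit of $\bbE\langle u_\eps,u'_\eps\rangle$, modulo null vectors. This is the usual ultraproduct Hilbert space. Uniformly bounded families of operators act on it. To prove that a bounded numerical sequence converges, it suffices to show that its limit is the same for every ultrafilter.

By (a) and $\Op(a)^*=\Op(a^*)$, the map $a\mapsto\Op(a)$ induces a unital $*$-representation $a\mapsto[a]$ of $\cD$ on $\mathfrak H$. Since $(c^2-|a|^2)^{1/2}\in\cD$ for $c>\|a\|_\infty$, we have $\|[a]\|\le\|a\|_\infty$, and thus
\begin{equation}\label{norm}
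\limsup_{\eps\to0}\|\Op(a)\|\le\|a\|_\infty .
\end{equation}
The representation extends to $C(X)$ and, by the spectral theorem, to bounded Borel functions. The Wigner measure of $\bu$ is $A\mapsto\|[1_A]\bu\|^2$. We say that $\bu$ is \emph{carried by} $A$ if $[1_A]\bu=\bu$.

Given $t_\eps\to t$, let $\bU_t,\bP_t,\bP_t^0$ be induced by $U_{t_\eps/\eps},P_{t_\eps/\eps},P^0_{t_\eps/\eps}$; the dependence on the sequence $t_\eps$ is left implicit. Let $\bV_{lj}:=V_{lj}[1_{\bbR\times K_j}]$. The relations given by (b) and (c) persist under bounded pointwise limits of the symbols. So, for bounded Borel $b$, and bounded Borel $a$ vanishing for $k\in Z$,
\begin{equation}\label{alg}
\bU_t^*[a]\bU_t=[a\circ\Phi_t],\qquad [b^{(l)}]\bV_{lj}=\bV_{lj}[b^{(j)}],\qquad \bV_{lj}^*=\bV_{jl},\qquad \bV_{lm}\bV_{mj}=\bV_{lj},
\end{equation}
and $\bV_{jj}=[1_{\bbR\times K_j}]$. The second limit in \eqref{type} equals $\langle[b^{(l)}]\bV_{lj}\bu,\bu\rangle$. This shows that the $M_{jl}$ are measures, and gives \eqref{cs}. Finally, let
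\[
\bS:=1+\sum_{m\sim j}\big[(S_{mj}-\delta_{mj})^{(m)}\big]\bV_{mj}.
\]
This operator is bounded by \eqref{prob}, and it commutes with $\bU_t$ and with functions of $\tau$.

\section{The phonon creation term}\label{s:cre}

\begin{lemma}\label{l:cre}
For $t>0$ and $G\in\cD$,
\[
\lim_{\eps\to0}\langle\Op(G)P_{t/\eps}\fe,P_{t/\eps}\fe\rangle=\int_\bbT e^{-r(k)t}G(v(k)t,k)|\nu(k)|^2dk .
\]
\end{lemma}

\begin{proof}
Define $n\in\ell^2$ by $\hat n=i\nu$. We first show that $U_{-L}P^0_L\fe\to n$ as $L\to\infty$. Let $p(s):=(P_s^0\fe,\fe)$. Then $\|P^0_L\fe\|^2=1-2\ga\int_0^Lp^2$, so $p\in L^2(0,\infty)$. Duhamel's formula gives $p=J-\ga J\star p$, hence $\tilde p=\tilde J\tilde g$ and $1-\ga\tilde p=\tilde g$. It also gives
\[
\widehat{U_{-L}P^0_L\fe}(k)=i\Big(1-\ga\int_0^Le^{i\om(k)s}p(s)\,ds\Big).
\]
By Plancherel's theorem in the variable $E=\om(k)$, this tends to $i\nu$ in $L^2_{\rm loc}(\bbT\setminus\cC)$, and therefore weakly in $L^2(\bbT)$. The norms converge as well, by the identity
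\begin{equation}\label{sum}
\int_\bbT|\nu|^2dk+2\ga\int_0^\infty p^2\,ds=1
\end{equation}
proved in Section \ref{s:nu}. So the convergence is strong.

Given $\delta>0$, choose $h$ with $\hat h\in C_c^\infty(\bbT\setminus\cC)$ and $\|h-n\|<\delta$. For large $L$ we have $\limsup_\eps\|P_L\fe-U_Lh\|\le2\delta$. Apply Lemma \ref{l:comp} to $U_Lh$ on the time interval $[0,t/\eps-L]$. Integration by parts in $k$ bounds its value at the origin at time $s$ by $C_h(s+L)^{-2}$. Letting $\eps\to0$, $L\to\infty$ and $\delta\to0$, in this order, we get
\[
\|P_{t/\eps}\fe-U_{t/\eps}e^{-tr(D)/2}n\|\to0 .
\]
The fixed vector $n$ has Wigner measure $\delta_0(dx)|\nu|^2dk$, and \eqref{alg} finishes the proof.
\end{proof}

\section{The scattering terms}\label{s:sca}

We use wave packets $h_\eps=\chi(D)f(\eps\,\cdot)u_\eps$, where $\chi\in C_c^\infty(\bbT\setminus Z)$ and $f$ is smooth and constant near $\infty$. Such a family represents $[f\chi]\bu$. For a smooth symbol $\rho$,
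\[
(\rho(D)U_sh_\eps)_0=\sum_yf(\eps y)(u_\eps)_y\int_\bbT\rho\chi\,e^{-i(2\pi ky+\om(k)s)}dk .
\]
Suppose that $|y+v(k)s|\ge c(|y|+|s|+\eps^{-1})$ whenever $\eps y\in\supp f$ and $k\in\supp\chi$. Three integrations by parts and the Cauchy--Schwarz inequality then give
\begin{equation}\label{ns}
|(\rho(D)U_sh_\eps)_0|\le C\|\rho\|_{C^3(\supp\chi)}\,(|s|+\eps^{-1})^{-2}\|u_\eps\| .
\end{equation}

\subsection{Waves that miss the thermostat}

\begin{lemma}\label{l:miss}
If $t\ge0$ and $\bu$ is carried by $\{\tau\notin[0,t]\}$, then $\bP_t\bu=\bU_t[e^{-rt/2}]\bu$.
\end{lemma}

\begin{proof}
This set is open in $X$. It consists of the points with $k\notin Z$ and $x+v(k)s\neq0$ for all $s\in[0,t]$. By density, it suffices to treat packets with $\supp f\times\supp\chi$ inside it. For these, \eqref{ns} holds for $0\le s\le t_\eps/\eps$ and small $\eps$. Take $\rho=e^{-\eps sr/2}$ and apply Lemma \ref{l:comp}.
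\end{proof}

\subsection{Waves that hit the thermostat}

\begin{lemma}\label{l:hit}
If $\bu$ is carried by $\{0<\tau<t\}$, then $\bP_t^0\bu=\bU_t\bS\bu$.
\end{lemma}

\begin{proof}
We treat separately the parts of $\bu$ with $k\notin\cC$ and with $k\in\cC$.

\emph{Regular frequencies.} Let $\hat h\in C_c^\infty(\bbT\setminus\cC)$. By Section \ref{s:nu}, $\nu$ is smooth off $\cC$, so $q(s):=\Im(U_s\nu(D)h)_0$ is a Schwartz function. Put
\[
z(s):=U_sh-\ga\int_{-\infty}^sU_{s-\sigma}\fe\;q(\sigma)\,d\sigma .
\]
Since $(U_\sigma\fe,\fe)=J(\sigma)$,
\[
(z(s),\fe)=\Im\int_\bbT e^{-i\om s}\,\hat h\,\big(1-\ga\tilde J(0^+-i\om)\nu\big)\,dk=q(s).
\]
Thus $z$ solves the damped equation exactly, and $z(s)=P_s^0z(0)$ for $s\ge0$. Let $\mathcal Sh:=h-\ga\int_\bbR U_{-\sigma}\fe\,q(\sigma)d\sigma$. Fourier inversion in $\sigma$ gives, for $k\notin\cC$,
\[
\widehat{\mathcal Sh}(k)=\hat h(k)-\frac{\ga\nu(k)}2\sum_{\om(\ell)=\om(k)}\frac{\hat h(\ell)}{|v(\ell)|},\qquad\text{that is,}\qquad \mathcal Sh=\sum_{m\sim j}S_{mj}(\om(D))V_{mj}h .
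\]
Comparing $z(0)$ with $h$ and $z(s)$ with $U_s\mathcal Sh$, we obtain
\begin{equation}\label{exact}
\|P_s^0h-U_s\mathcal Sh\|\le\ga\int_{\bbR\setminus[0,s]}|(U_\sigma\nu(D)h)_0|\,d\sigma .
\end{equation}
Now take a packet with $\supp f\times\supp\chi\subset\{0<\tau<t,\ k\notin\cC\}$. The bound \eqref{ns} holds for all times outside $[0,t_\eps/\eps]$. Hence the right side of \eqref{exact}, with $s=t_\eps/\eps$, is $O(\eps\|u_\eps\|)$. Such packets span a dense subspace of the vectors carried by this open set.

\emph{Threshold frequencies.} Let $\bu$ be carried by $\{k=k_0\}$, where $k_0\in\cC$ and $v(k_0)\ne0$. Let $f$ be compactly supported in $\{0<-x/v(k_0)<t\}$. The packet $h=h_\eps$ represents $[f]\bu$ for every $\chi$ with $0\le\chi\le1=\chi(k_0)$, however small its support. Also $\bS\bu=\bu$. Put $p^0(s):=(U_sh,\fe)$ for $s\in\bbR$ and $p(s):=(P_s^0h,\fe)$ for $s\ge0$. Then
\[
\frac d{ds}\|P_s^0h-U_sh\|^2=-2\ga p\,(p-p^0)\le2\ga\,p\,p^0 .
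\]
Since $v(k_0)\ne0$, Plancherel's theorem gives $\|p^0\|_{L^2(\bbR)}\le C\|h\|$, with $C$ independent of $\chi$. The equation $p=p^0-\ga J\star p$ on $[0,\infty)$ shows that $p$ is obtained from $1_{s>0}\,p^0$ by the Fourier multiplier $\tilde g(0^+-iE)$, which has norm at most $1$. The spectrum of $p^0$ lies in $\pm\om(\supp\chi)$. Using \eqref{ns} for negative times, we get
\[
\|p\|_{L^2(0,\infty)}\le\sup_{\supp\chi}|\nu|\;\|p^0\|_{L^2(\bbR)}+\|p^0\|_{L^2(-\infty,0)}\le\Big(C\sup_{\supp\chi}|\nu|+o(1)\Big)\|u_\eps\| .
\]
By Section \ref{s:nu}, $\nu(k)\to0$ as $k\to k_0$. Shrinking $\supp\chi$, we conclude that $\bP^0_t[f]\bu=\bU_t[f]\bu$, and density in $f$ ends the proof.
\end{proof}

\subsection{The limit of the full scattering term}

\begin{prop}\label{p:det}
Let the data be of type $(W_0,M)$, let $t_\eps\to t\geq0$, and suppose that $W_0(\tau\in\{0,t\})=0$. Then $\bbE\langle\Op(G)P_{t_\eps/\eps}u(0),P_{t_\eps/\eps}u(0)\rangle$ converges to
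\[
\int Q_tG\,dW_0+\int_{(0,t)\times\bbT}e^{-r(k)(t-s)}G\big(v(k)(t-s),k\big)\,\mathcal I(ds,dk).
\]
\end{prop}

\begin{proof}
Let $\bu$ be the class of the data and let $H:=1_{\{0<\tau<t\}}$. We claim that
\begin{equation}\label{full}
\bP_t\bu=\bU_t\Big([(1-H)e^{-rt/2}]+[He^{-r(t-\tau)/2}]\,\bS\,[He^{-r\tau/2}]\Big)\bu .
\end{equation}
Lemma \ref{l:miss} handles $[1-H]\bu$. For the rest, choose $0=t_0<\dots<t_N=t$ with mesh at most $2t/N$ and $W_0(\tau=t_n)=0$. Put $\bu_n:=[1_{\{t_{n-1}<\tau<t_n\}}]\bu$.

We evolve $\bu_n$ in three steps. Up to time $t_{n-1}$, Lemma \ref{l:miss} applies, and the result is carried by $\{0<\tau<t_n-t_{n-1}\}$. On $[t_{n-1},t_n]$ we replace $\bP$ by $\bP^0$, at a cost $CN^{-1}\|\bu_n\|$, and use Lemma \ref{l:hit}. The result is carried by $\{\tau<0\}$, so Lemma \ref{l:miss} applies afterwards. This gives
\[
\bP_t\bu_n=\bU_t[e^{-r(t-t_n)/2}]\,\bS\,[e^{-rt_{n-1}/2}]\bu_n+O(N^{-1}\|\bu_n\|).
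\]
Replacing $t_{n-1}$ and $t_n$ by $\tau$ produces an error of the same size. The $\bu_n$ are orthogonal, so $\sum_n\|\bu_n\|\le\sqrt N\|\bu\|$. Letting $N\to\infty$ proves \eqref{full}.

By \eqref{alg}, it remains to evaluate the quadratic form of $[G\circ\Phi_t]$ on $\bU_t^*\bP_t\bu$. Outside $\{0<\tau<t,\ k\notin\cC\}$ we get the integral of $e^{-rt}G\circ\Phi_t$ against $W_0$. Inside this set, the component in the channel $K_m$ is
\[
\sum_{j\sim m}[c_{mj}^{(m)}]\bV_{mj}\bu,\qquad c_{mj}(\tau,E):=1_{(0,t)}(\tau)\,e^{-r_m(t-\tau)/2}S_{mj}\,e^{-r_j\tau/2}.
\]
By \eqref{alg} its contribution is
\[
\sum_{j,l\sim m}\int G\big(v_m(t-\tau),k_m\big)\,c_{mj}c_{ml}^*\,dM_{jl}.
\]
The terms $j=l$ complete $\int Q_tG\,dW_0$, and the others give the term with $\mathcal I$. The result does not depend on the ultrafilter.
\end{proof}

\section{The collision term}\label{s:col}

In this section $B\ne0$, so \eqref{nd} is in force. Fix a real $G\in\cD$, and write $\cG:=\Op(G)$ and $p:=\Im u$. The columns $\beta_a:=B\delta_a$ vanish for all but finitely many $a$, and $\mathcal B_zu=\sum_ap_{z+a}\,i\theta_z\beta_a$. Define
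\[
F^\eps_{aa'}(t,z):=\big(\cG P_{t/\eps}\,i\theta_z\beta_a,\ P_{t/\eps}\,i\theta_z\beta_{a'}\big),\qquad
F_{aa'}(t,x):=\int_\bbT Q_tG(x,\ell)\Re(\hat\beta_a\hat\beta_{a'}^*)(\ell)\,d\ell .
\]
From the definition of $R$,
\begin{equation}\label{gain}
\frac12\sum_{a,a'}F_{aa'}(t,x)\cos\big(2\pi k(a-a')\big)=\mathcal RQ_tG(x,k).
\end{equation}

\begin{lemma}\label{l:emit}
The function $F_{aa'}$ is continuous for $t\ge0$ and $x\ne0$, including $x=\infty$. For all $t_0,\delta>0$, we have $F^\eps_{aa'}(t,z)-F_{aa'}(t,\eps z)\to0$ uniformly in $t\le t_0$ and $|\eps z|\ge\delta$.
\end{lemma}

\begin{proof}
Let $t_\eps\to t$, $\eps z_\eps\to x\ne0$ and $h\in\ell^2$. The data $\theta_{z_\eps}h$ have Wigner measure $\delta_x\otimes|\hat h|^2dk$. By \eqref{nd} the level sets of $v$ are countable, so this measure does not charge $\{\tau\in\{0,t\}\}$. If $x$ is finite, $M_{jj}$ is carried by the graph $\tau=-x/v_j(E)$ and has an absolutely continuous marginal in $E$. By \eqref{nd} the $M_{jj}$ are mutually singular, so \eqref{cs} gives incoherence. If $x=\infty$, then $M=0$.

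Proposition \ref{p:det} with $h=i(\beta_a\pm\beta_{a'})$ and polarization now give $F^\eps_{aa'}(t_\eps,z_\eps)\to F_{aa'}(t,x)$. Convergence along all such sequences implies both assertions, by compactness.
\end{proof}

By \eqref{en} and \eqref{norm}, we may pass to a subsequence along which $\bbE\,\cW_\eps(\cdot,G')$ converges weakly-$\star$ in $L^\infty_{\rm loc}$ to $\int G'd\overline W(\cdot)$, for all $G'\in\cD$. Here the $\overline W(s)$ are positive measures on $X$ with locally bounded mass.

\begin{lemma}\label{l:avg}
For every $t>0$,
\begin{equation}\label{sup}
\lim_{\eps\to0}\int_0^t\bbE\|u(s/\eps)\|_{\ell^\infty}^2\,ds=0 .
\end{equation}
Moreover, if $\phi$ is real and continuous on $[0,t]\times(\bbR\cup\{\infty\})$, then every limit point of
\[
\int_0^t\sum_z\phi(s,\eps z)\,\bbE[p_{z+a}p_{z+a'}](s/\eps)\,ds
\]
differs from $\frac12\int_0^tds\int\phi(s,x)\cos(2\pi k(a-a'))\,d\overline W(s)$ by at most $\|\phi\|_\infty\int_0^t\overline W(s,\cN)\,ds$.
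\end{lemma}

\begin{proof}
Fix $L$ and write \eqref{sde} in mild form with respect to $U$. For $0\le\sigma\le L$, \eqref{en} gives
\[
\bbE\|u(s+\sigma)-U_\sigma u(s)\|^2\le C_L\,\eps+C_L\int_s^{s+L}\bbE(u,\fe)^2\,ds' .
\]
Using \eqref{en} again,
\begin{equation}\label{slow}
\int_0^t\bbE\|u(s/\eps+\sigma)-U_\sigma u(s/\eps)\|^2ds\le C_L\,\eps .
\end{equation}
So in both time integrals we may replace $u(s/\eps)$ by $U_\sigma u(s/\eps)$ and average over $\sigma\in[0,L]$, with an error $o(1)$.

Let $d(\sigma):=\|U_\sigma\delta_0\|_{\ell^\infty}$. Since $\om''\ne0$ almost everywhere, van der Corput's lemma gives $d(\sigma)\to0$ as $|\sigma|\to\infty$. For measurable $y(\cdot)$, consider the map $\Gamma:h\mapsto(U_\sigma h)_{y(\sigma)}$ from $\ell^2$ to $L^2(0,L)$. The kernel of $\Gamma\Gamma^*$ is bounded by $d(\sigma-\sigma')$. Hence
\[
\frac1L\int_0^L\|U_\sigma h\|_{\ell^\infty}^2d\sigma\le\frac{\|h\|^2}L\int_{-L}^Ld(\sigma)\,d\sigma .
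\]
Letting $\eps\to0$ and then $L\to\infty$ proves \eqref{sup}.

Next, $p_yp_{y'}=\frac12\Re(u_yu_{y'}^*)-\frac12\Re(u_yu_{y'})$. The first term produces the stated main term. For the second, let $\mathfrak b(h,h'):=\sum_z\phi(s,\eps z)h_{z+a}h'_{z+a'}$. If $\rho$ is even and continuous, then $\rho(D)$ is a symmetric matrix that commutes with $\phi(s,\eps\,\cdot)$ up to $o(1)$. So it can be moved from one argument of $\mathfrak b$ to the other. With $\rho_L:=L^{-1}\int_0^Le^{-2i\om\sigma}d\sigma$, we get
\[
\frac1L\int_0^L\mathfrak b(U_\sigma h,U_\sigma h)\,d\sigma=\mathfrak b(h,\rho_L(D)h)+o(1)\|h\|^2 .
\]
Moving the factor $|\rho_L|^{1/2}$ back to the first argument bounds this by $\|\phi\|_\infty\langle|\rho_L|(D)h,h\rangle+o(1)\|h\|^2$. The second term therefore contributes at most $\|\phi\|_\infty\int_0^tds\int|\rho_L|\,d\overline W(s)$. As $L\to\infty$, $|\rho_L|$ tends boundedly to zero outside $Z$.
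\end{proof}

\section{End of proof of Theorem \ref{t1}}\label{s:end}

We may take $G$ real. The mild form of \eqref{sde} with respect to $P_t$ and the It\^o isometry give
\begin{equation}\label{duh}
\begin{split}
\bbE\,\cW_\eps(t,G)={}&\bbE\big(\cG P_{t/\eps}u(0),P_{t/\eps}u(0)\big)+\ga T\int_0^t\big(\cG P_{s/\eps}\fe,P_{s/\eps}\fe\big)ds\\
&+\int_0^t\sum_{z,a,a'}F^\eps_{aa'}(t-s,z)\,\bbE[p_{z+a}p_{z+a'}](s/\eps)\,ds .
\end{split}
\end{equation}
Let $t_\eps\to t\notin\Theta$. Proposition \ref{p:det} and Lemma \ref{l:cre} give the limits of the first two terms at time $t_\eps$. This proves the theorem when $B=0$.

For $B\ne0$ we must exclude an accumulation of energy on $\cN$, where Lemmas \ref{l:emit} and \ref{l:avg} give no information. Let $\Lambda(t)$ be the signed measure defined by the right side of \eqref{mild}, with $\overline W(s)$ in place of $W(s)$. Put $\mathfrak m(t):=\int_0^t\overline W(s,\cN)ds$.

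Take a continuous $\zeta$ with values in $[0,1]$, equal to $0$ for $|x|\le\delta$ and to $1$ for $|x|\ge2\delta$. Split the last term of \eqref{duh} according to $1=\zeta(\eps z)+(1-\zeta(\eps z))$. To the first part apply Lemma \ref{l:emit}, then Lemma \ref{l:avg} with $\phi(s,x)=\zeta(x)F_{aa'}(t-s,x)$, and then \eqref{gain}. By \eqref{norm}, the second part is asymptotically at most $C\|G\|_\infty\int_0^t\overline W(s,|x|\le3\delta)ds$. Letting $\delta\to0$, we find
\begin{equation}\label{err}
\limsup_{\eps\to0}\Big|\bbE\,\cW_\eps(t_\eps,G)-\int G\,d\Lambda(t)\Big|\le C\|G\|_\infty\,\mathfrak m(t),
\end{equation}
where $C$ depends only on $B$. Using this for a countable dense set of $G$, we see that the total variation of $\overline W(t)-\Lambda(t)$ is at most $C\mathfrak m(t)$ for almost every $t$.

Now $\Lambda(t,\cN)=0$ for $t\notin\Theta$. Indeed, $Q_t1_\cN(x,k)$ vanishes unless $k\in Z$ or $x+v(k)t=0$. This set is $W_0$-null. For $t>0$ and fixed $x$ it contains only countably many $k$, so $\mathcal RQ_t1_\cN=0$. The source term in \eqref{mild} is carried by $k\notin\cC$ and $s<t$, so it does not charge $\cN$ either.

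It follows that $\mathfrak m'\le C\mathfrak m$ almost everywhere, and so $\mathfrak m\equiv0$. Thus $\overline W=\Lambda$ for almost every $t$, which means that $\Lambda$ solves \eqref{mild}. By uniqueness $\Lambda=W$, whatever the subsequence, and \eqref{err} is the assertion of the theorem. \qed

\section{The law of large numbers}\label{s:lln}

We prove Theorem \ref{t2}. Regard $\ell^2$ as a real Hilbert space and denote its transposition by $\top$. Let the bounded symmetric operators $\cG_s$ solve
\[
\frac d{ds}\cG_s=A_\eps^\top\cG_s+\cG_sA_\eps+\eps\sum_z\mathcal B_z^\top\cG_s\mathcal B_z,\qquad \cG_0=\cG=\Op(G).
\]
Then $(\cG_sh,h)=\bbE(\cG h(s),h(s))$, where $h(s)$ solves \eqref{sde} with $T=0$ and $h(0)=h$. Since $\|h(s)\|\le\|h\|$, we have $\|\cG_s\|\le\|\cG\|$. Put $t':=t/\eps$. By It\^o's formula for $(\cG_{t'-s}u(s),u(s))$, the difference in \eqref{lln} equals $N_1+N_2$, where
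\[
N_1:=2\sqrt{\eps\ga T}\int_0^{t'}f\,dw,\qquad N_2:=2\sqrt\eps\sum_z\int_0^{t'}(\cG_{t'-s}u,\mathcal B_zu)\,dw_z,
\]
and $f(s):=(\cG_{t'-s}u(s),\fe)$.

We estimate $f$ by duality. Let $h$ solve
\[
dh=(A_\eps h+f\fe)\,ds+\sqrt\eps\sum_z\mathcal B_zh\,dw_z,\qquad h(0)=0,
\]
with the same $w_z$. Since $d\|h\|^2=\big(-2\ga(h,\fe)^2+2f\,(h,\fe)\big)ds$, the bound \eqref{pass} holds pathwise for $h$. It\^o's formula for $(\cG_{t'-s}u(s),h(s))$ gives
\[
\bbE\int_0^{t'}f^2ds=\bbE(\cG u(t'),h(t'))\le\|\cG\|\big(\bbE\|u(t')\|^2\big)^{1/2}\Big(\frac1{2\ga}\,\bbE\int_0^{t'}f^2ds\Big)^{1/2}.
\]
Hence $\bbE N_1^2\le2\eps T\|\cG\|^2\,\bbE\|u(t')\|^2$. This is the bound claimed for $B=0$.

Since $B$ has finitely many nonzero entries, $\sum_z(h,\mathcal B_zu)^2\le C\|h\|^2\|u\|_{\ell^\infty}^2$ for all $h$. The Burkholder--Davis--Gundy inequality gives
\[
\bbE|N_2|\le C\|\cG\|\Big(\bbE\sup_{s\le t_0/\eps}\|u(s)\|^2\Big)^{1/2}\Big(\int_0^{t_0}\bbE\|u(s/\eps)\|_{\ell^\infty}^2ds\Big)^{1/2}.
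\]
This tends to zero by \eqref{en} and \eqref{sup}, which proves \eqref{lln}.

For the last assertion, realize all the data on one probability space. Every sequence of $\eps$ has a subsequence along which the limits \eqref{type}, without expectations, hold almost surely for a countable dense family of test functions that includes $G=1$. Almost every realization is then a deterministic family of type $(W_0,M)$. Theorem \ref{t1} applies to it and gives the convergence of the conditional expectation in \eqref{lln}. \qed

\section{The interference term}\label{s:int}

\subsection*{Proof of Theorem \ref{t3}}

Write $u=u(0)$ and $L=L_\eps$. Uniformly in $|z|\le L$ we have $\|\theta_z^*\Op(a)\theta_z-\Op(a)\|\to0$ for each $a\in\cD$. So the translations do not change $W_0$. Fix $j\sim l$ with $j\ne l$, and $b\in C_c^\infty(\bbR\times I_j)$. Let $\chi\in C_c^\infty(K_l)$, with $0\le\chi\le1$, equal $1$ on the projection of $\supp b^{(l)}$. With $\Delta(k):=k-k_j(\om(k))\in\bbT$, we have
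\[
\mu(z):=\langle\Op(b^{(l)})V_{lj}\theta_zu,\theta_zu\rangle=\int_{K_l}e^{2\pi iz\Delta(k)}H(k)\,dk+o(1)\|u\|^2,
\]
where $H:=\chi\,\widehat{V_{lj}u}\,\big(\widehat{\Op(b^{(l)})^*u}\big)^*$.

We now argue as in Wiener's lemma on the Fourier coefficients of a continuous measure. Divide $\bbT$ into $N$ equal closed arcs $A_n$, and put $H_n:=\int_{\Delta\in A_n}|H|\,dk$. If $\Delta(k)$ and $\Delta(k')$ lie in distinct nonadjacent arcs, the average of $e^{2\pi iz(\Delta(k)-\Delta(k'))}$ over $|z|\le L$ is $O(N/L)$. Therefore
\[
\frac1{2L+1}\sum_{|z|\le L}\Big|\int e^{2\pi iz\Delta}H\,dk\Big|^2\le3\sum_nH_n^2+\frac{CN}L\Big(\sum_nH_n\Big)^2 .
\]
Let $F_n\subset K_j$ be the image under $k_j\circ\om$ of the compact set $\supp\chi\cap\Delta^{-1}(A_n)$. The Cauchy--Schwarz inequality applied to each $H_n$ gives, for fixed $N$,
\begin{equation}\label{wiener}
\frac1{2L+1}\sum_{|z|\le L}|\mu(z)|\le C\|u\|\max_n\Big(\int_{F_n}|\hat u|^2dk\Big)^{1/2}+o(1)\|u\|^2 .
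\end{equation}
The same argument for $\bbE H$ bounds the average of $|\bbE\mu(z)|$ in the same way, with $\|u\|^2$ and $|\hat u|^2$ replaced by their expectations.

Since $F_n$ is closed, $\limsup_\eps\bbE\int_{F_n}|\hat u|^2dk\le W_0(k\in F_n)$. By \eqref{nd}, $\Delta'=1-v_l/v_j$ has countably many zeros, so the level sets of $\Delta$ are countable. The $k$-marginal of $W_0$ has no atoms, and hence $\max_nW_0(k\in F_n)\to0$ as $N\to\infty$. Thus the average of $|\bbE\mu(z)|$ tends to zero. Markov's inequality and a diagonal argument over a countable dense set of $b$ produce the sets $Y_\eps$ in (i).

Under the hypothesis of (ii), the upper bound on $\int_{F_n}|\hat u|^2dk$ holds in probability. So \eqref{wiener} gives $\mu(z_\eps)\to0$ in probability, and Theorem \ref{t2} applies. \qed

\subsection*{Comparison with the earlier hypotheses}

The papers \cite{KORS,KO1} assume that
\begin{equation}\label{old}
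\widehat W_\eps(\eta,k):=\bbE\big[\hat u(0,k+\eps\eta/2)\,\hat u^*(0,k-\eps\eta/2)\big]=O\big((1+\eta^2)^{-3/2-\kappa}\big)
\end{equation}
for some $\kappa>0$. We read this for $|\eta|\le1/(2\eps)$. That range covers all pairs of wave numbers, because $\widehat W_\eps(\eta+1/\eps,k+1/2)=\widehat W_\eps(\eta,k)$.

Under \eqref{old}, $\bbE[\hat u(0,k)\hat u^*(0,\ell)]\to0$ locally uniformly off the diagonal. This weaker property already implies incoherence. Indeed, once $\widehat{b^{(l)}}$ is cut off to bounded $\eta$, the second expression in \eqref{type} involves only $k$ and $\ell$ in fixed compact subsets of $K_j$ and $K_l$.

Also, by \eqref{old}, any subsequential limit $W_0$ has a bounded $k$-marginal density, and its restriction to finite $x$ is square integrable. So $W_0(\cN)=0$ and $\Theta=\emptyset$. Mass at $x=\infty$ does not affect \eqref{mild} at finite $x$. Theorem \ref{t1} therefore gives the limits of \cite{KORS,KO1}, locally uniformly in time. Their larger class of test functions follows by density.

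\subsection*{Proof of Proposition \ref{p4}}

The data are Gaussian, with covariance of norm $O(\eps)$ and bounded trace. So every bounded quadratic form of $u(0)$ has variance $O(\eps)$, and the limits \eqref{type} hold in probability as soon as they hold in the mean. For $G\in\cD$, the correlations between the sites $y$ and $-y$ do not contribute to the first limit, which gives the stated $W_0$.

Here $V_{12}$ acts as the reflection $k\mapsto-k$, and $\hat\psi^\pm(-k)=\pm\hat\psi^\pm(k)$. Hence $M_{22}=M_{11}$ and $M_{12}=M_{21}=\pm M_{11}$. Put $\wp:=\ga\nu/(2|v|)$. By \eqref{mild}, the outgoing energy in each channel, apart from the thermal term, is the incoming one multiplied by $|S_{11}\pm S_{12}|^2=|1-\wp\mp\wp|^2$. By \eqref{prob}, $\fg=2\Re\wp-2|\wp|^2$, so this factor equals $1-\fg\mp\fg$. Theorem \ref{t2} now gives the limits $W^\pm$. They differ for every $t>0$, since $\fg>0$ off $\cC$.

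With a random sign, $\bbE[\psi_y\psi_{y'}]=0$ and $\bbE[\psi_y\psi_{y'}^*]=2W_0(\eps y)\delta_{yy'}$. Thus $\widehat W_\eps(\eta,k)=\eps\sum_yW_0(\eps y)e^{-2\pi i\eps\eta y}$, and \eqref{old} follows from Poisson summation. So the hypotheses of \cite{KORS} hold, but the limit of $\cW_\eps(t)$ is $W^+(t)$ or $W^-(t)$, each with probability $1/2$. \qed

\subsection*{Energy that starts at the thermostat}

Let $B=0$ and $T=0$. Take a nonzero $h$ with $\hat h\in C_c^\infty(K_j)$, where $v>0$ on $K_j$, and take $z_\eps\to\infty$ with $\eps z_\eps\to0$. The data $\theta_{z_\eps}h$ and $\theta_{-z_\eps}h$ are both incoherent, with the same $W_0=\delta_0\otimes|\hat h|^2dk$. Integration by parts and Lemma \ref{l:comp} show that the first family moves freely. Integration by parts and \eqref{exact} show that the second is scattered, and by \eqref{prob} it loses the energy $\int\fg|\hat h|^2dk>0$. So $(W_0,M)$ does not determine the limit. Likewise, at a corner of $\om$, packets concentrating from the two sides have the same Wigner measure but different velocities.

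\section{The properties of $\nu(k)$}\label{s:nu}

The image of $dk$ under $\om$ has a density that is smooth off $\om(\cC)$. By the Plemelj formula, for $E>0$ with $E\notin\om(\cC)$,
\begin{equation}\label{plem}
\tilde J(0^+-iE)=\frac14\sum_{\om(\ell)=E}\frac1{|v(\ell)|}+\frac i2\,{\rm p.v.}\!\int_\bbT\Big(\frac1{E-\om(\ell)}+\frac1{E+\om(\ell)}\Big)d\ell .
\end{equation}
The limit is locally uniform and smooth in $E$, and its values for $E<0$ are the complex conjugates. Hence $\nu$ is smooth and nonzero off $\cC$. Moreover,
\[
\Re\nu=|\nu|^2\Big(1+\frac\ga4\sum_{m\sim j}\frac1{|v_m|}\Big)\qquad\text{on }I_j .
\]
Expanding the squares in \eqref{prob} and using this identity proves \eqref{prob}.

Next we show that $\nu(k)\to0$ as $k\to k_0\in\cC\setminus Z$. The level set of $E_*:=\om(k_0)$ avoids $Z$ and contains a critical point of $\om$. We need $|\tilde J(0^+-iE)|\to\infty$ as $E\to E_*$. Consider $E\downarrow E_*$; the other side is symmetric. If $\om>E_*$ on one side of some critical point of this level set, the real part of \eqref{plem} tends to infinity. Otherwise all these critical points are strict local maxima. Let $\chi\geq0$ be a smooth cutoff to small neighborhoods of them. Then $\int\chi(\ell)(E-\om(\ell))^{-1}d\ell\to+\infty$ by monotone convergence, while the rest of the integral in \eqref{plem} stays bounded.

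Finally, we prove \eqref{sum}. On the imaginary axis, $\tilde p=\tilde J\tilde g$ satisfies
\[
\Re\tilde p=|\tilde g|^2\Re\tilde J+\ga|\tilde p|^2\ge0 .
\]
The function $p(|s|)$ is bounded, continuous and square integrable, and its Fourier transform $2\Re\tilde p$ is nonnegative. By Gaussian regularization and monotone convergence, $\pi^{-1}\int_\bbR\Re\tilde p\,dE=p(0)=1$. By \eqref{plem}, $\pi^{-1}\int_\bbR|\tilde g|^2\Re\tilde J\,dE=\int_\bbT|\nu|^2dk$. By Plancherel's theorem, $\pi^{-1}\int_\bbR|\tilde p|^2dE=2\int_0^\infty p^2ds$. Together these give \eqref{sum}.

\end{document}
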